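\documentclass[reqno,10pt]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\caD}{\mathcal{D}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\ol}{\overline}
\newcommand{\msc}{m_{\mathrm{sc}}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\im}{Im}

\title[Sparse random matrices, one row at a time]
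{Local law and Tracy--Widom limit for sparse random matrices, one row at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Sparse random matrices, local law, Tracy--Widom law, Schur complement}
\subjclass[2020]{60B20}

\begin{document}

\begin{abstract}
We give short proofs of the two main theorems of Lee and Schnelli on random matrices with sparsity parameter $q$: the local law up to the spectral edges for $q\ge N^{\epsilon}$, and the Tracy--Widom limit at the shifted edge for $q\ge N^{1/6+\epsilon}$. Both proofs rest on Schur's formula for a single row. The only result taken from random matrix theory is the Tracy--Widom limit for the GOE. Edge universality is obtained by comparing an observable which vanishes unless the a priori bounds needed for the comparison hold. As a consequence it requires no rigidity estimate, no bound on the operator norm and no refined local law for the sparse matrix.
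\end{abstract}

\maketitle

\section{Introduction}

The centered adjacency matrix of the Erd\H{o}s--R\'enyi graph $G(N,p)$ is the basic example of a sparse random matrix. After normalization its entries have the variance of those of a Wigner matrix, but each further moment gains only a factor $1/q$, with $q=\sqrt{Np}$, in place of $N^{-1/2}$. Erd\H{o}s, Knowles, Yau and Yin proved the local semicircle law for such matrices~\cite{EKYY1}, and the Tracy--Widom limit of the largest eigenvalue for $q\ge N^{1/3+\epsilon}$~\cite{EKYY2}.

Lee and Schnelli~\cite{LS} went further by taking into account that the fourth cumulant of the entries moves the edge by an amount of order $q^{-2}$. Their first main theorem is a local law, valid up to the edges, with respect to a corrected semicircle law. Their second is the Tracy--Widom limit around the corrected edge for $q\ge N^{1/6+\epsilon}$. The purpose of this paper is to prove both theorems, under the original hypotheses and with the original conclusions, by a much simpler argument.

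The proof in~\cite{LS} starts from the local law and the norm bound of~\cite{EKYY1}. Nested cumulant expansions of high order give the refined local law, and from it the rigidity of the largest eigenvalue. Rigidity is used to express the law of this eigenvalue through the Green function, which is then followed along a matrix flow with further nested expansions. Later work reaches smaller $q$ by means of a random edge~\cite{HLY,HK,Lee,HY}. There, the proofs of the Tracy--Widom limit~\cite{HLY,HY} combine rigidity and comparison with the relaxation of Dyson Brownian motion at the edge~\cite{LaY}. A rate of convergence is obtained in~\cite{BSX} from rigidity and computer-assisted expansions. A different route to edge universality was opened by Bourgade and Huang~\cite{BH}. It replaces the comparison by a uniqueness theorem for the loop equations, whose proof involves solving a system of Calogero--Moser--Sutherland type.

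We use none of these results, nor those of~\cite{EKYY1}. Apart from textbook facts, the inputs are Rosenthal's inequality and the Tracy--Widom limit for the Gaussian Orthogonal Ensemble (GOE). Two choices account for the simplification.

The first is the observable. We multiply the indicator of the event $\{\lambda_1\le E\}$ by a smooth cutoff in the Stieltjes transform at one point near $E$. The product is a smooth function of the matrix, and on its support the Stieltjes transform obeys the bound that one would normally derive from a refined local law. That the cutoff is close to one has to be known only for the GOE. For the sparse matrix it is an output of the comparison.

The second is to treat a whole row at once. By Schur's formula the row enters through two quadratic forms, and a Taylor expansion of order three suffices. Odd cumulants occur in the moments of quadratic forms only in pairs, which removes the need for the repeated expansions in ``unmatched indices'' of~\cite{LS,BSX}.

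Several ingredients have well-known sources. Comparison by replacement was developed for local statistics in~\cite{TV1,TV2,EYY}, and whole columns of covariance matrices were exchanged by Pillai and Yin~\cite{PY}. Tao and Vu~\cite{TV1} already built a truncation, in the inverse eigenvalue gaps, into their test function, and the Stieltjes transform serves as a barrier for eigenvalues in~\cite{BSS}. Moving the energy with the edge during a comparison is due to Lee and Schnelli~\cite{LS15,LS}, as are the polynomial $P$ below and the plan of estimating its moments recursively. Moment estimates of this kind by removal of a row were carried out for Wigner matrices in~\cite{GNT}. Other debts are noted where they arise.

Section~\ref{sec:results} contains the model and the two theorems, and Section~\ref{sec:outline} an outline of the proofs. The corrected semicircle law is constructed in Section~\ref{sec:rho}, and the estimates for one row are collected in Section~\ref{sec:row}. The local law is proved in Section~\ref{sec:local} and the Tracy--Widom limit in Section~\ref{sec:tw}.

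\medskip
{\it Notational conventions:} Constants $C$ are independent of $N$, which is always large, and $x\sim y$ means $C^{-1}y\le x\le Cy$. Spectral parameters are written $z=E+\ii\eta\in\C^+$. For a matrix $K$ we set $\|K\|_{\max}=\max_{a,b}|K_{ab}|$ and $\|K\|_{\HS}^2=\sum_{a,b}|K_{ab}|^2$. The Euclidean norm of a vector $v$ is $\|v\|$, and $v^\T$ is its transpose, without conjugation.

\section{Definitions and main results}\label{sec:results}

\subsection{The model and examples}

\begin{assumption}\label{ass}
Fix $\phi>0$ and let $N^\phi\le q\le N^{1/2}$. The $N\times N$ matrix $H$ is real symmetric with zero diagonal. Its entries $(H_{ij})_{i<j}$ are independent and identically distributed, and there are constants $C_r$ with
\begin{align}\label{moments}
\E H_{ij}=0\,,\qquad \E H_{ij}^2=\frac1N\,,\qquad \E|H_{ij}|^r\le\frac{C_r}{Nq^{r-2}}\qquad(i\ne j,\ r\ge3)\,.
\end{align}
\end{assumption}

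This is the assumption of~\cite{LS}, where in addition $C_r=(Cr)^{cr}$. It covers the centered and normalized adjacency matrix of $G(N,p)$, diluted Wigner matrices, and Wigner matrices with zero diagonal.

We write $\kappa^{(r)}(\xi)$ for the $r$-th cumulant of a random variable $\xi$, so that $|\kappa^{(r)}(H_{ij})|\le C'_r/(Nq^{r-2})$. Set
\begin{align*}
\gamma:=N\kappa^{(4)}(H_{12})=O(q^{-2})\,,\qquad P(w)\equiv P_z(w):=1+zw+w^2+\gamma w^4\,.
\end{align*}
In the notation of~\cite{LS}, $\gamma=s^{(4)}/q^2$. By $W$ we denote a GOE matrix independent of $H$. Its entries $(W_{ij})_{i\le j}$ are independent centered Gaussians of variance $(1+\delta_{ij})/N$.

\subsection{Notation}
An event holds {\it with high probability} if for each $D>0$ its probability is at least $1-N^{-D}$ for $N\ge N_0(D)$. We write $U\prec u$, or $U=O_\prec(u)$, if for each $\epsilon>0$ we have $|U|\le N^\epsilon u$ with high probability. Such a bound holds {\it on an event} $\Omega$ if it holds for $\mathbf 1_\Omega U$. All bounds are uniform in matrix indices and spectral parameters.

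The random variables whose expectations we take have all moments bounded by powers of $N$. Hence, if $U\prec u$ with deterministic $u\ge N^{-C}$, then by the inequalities of H\"older and Markov every conditional expectation of $U$ is $O_\prec(u)$, and $\E|UU'|\le N^\epsilon u\,\E|U'|+N^{-D}$. We use this without comment.

Two control parameters appear throughout:
\begin{align*}
\psi:=\frac1{N\eta}\,,\qquad\beta:=\frac1{q^2}+\frac1{N\eta}\,.
\end{align*}

\subsection{Main results}

\subsubsection{Local law up to the edges}
Let $m^H(z):=N^{-1}\Tr(H-z)^{-1}$. The following is Theorem~2.4 of~\cite{LS}.

\begin{theorem}\label{thm:local}
Let Assumption~\ref{ass} hold with $\phi>0$. There is a deterministic symmetric probability measure $\wt\rho$, with Stieltjes transform $\wt m$, that has the following properties.
\begin{enumerate}
\item It has support $[-L,L]$ and a density that is positive on $(-L,L)$, where $L=2+\gamma+O(\gamma^2)$.
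\item $P_z(\wt m(z))=0$ for all $z\in\C^+$. In particular $\wt m$ is algebraic.
\item Uniformly in $|E|\le3$ and $0<\eta\le3$,
\begin{align}\label{locallaw}
|m^H(z)-\wt m(z)|\prec\frac1{q^2}+\frac1{N\eta}\,.
\end{align}
\end{enumerate}
\end{theorem}

The inequality $L>2$ listed in~\cite{LS} holds exactly when $\gamma>0$, as is the case for sparse Erd\H{o}s--R\'enyi graphs. We allow either sign of $\gamma$. Our proof of~\eqref{locallaw} also covers $W$, with $q=N^{1/2}$ and $\gamma=0$. Then $\wt m$ is the Stieltjes transform $\msc$ of the semicircle law, and~\eqref{locallaw} is the classical estimate of~\cite{EYY}.

\subsubsection{Tracy--Widom limit of the largest eigenvalue}
Let $\lambda_1^A$ be the largest eigenvalue of a symmetric matrix $A$. By~\cite{TW},
\begin{align}\label{TWGOE}
\lim_{N\to\infty}\P\big(N^{2/3}(\lambda_1^W-2)\le s\big)=F_1(s)\qquad(s\in\R)\,,
\end{align}
where $F_1$ is a continuous distribution function. For the extension to Wigner matrices see~\cite{So,TV2,EYY}. The following is Theorem~2.10 of~\cite{LS}.

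\begin{theorem}\label{thm:tw}
Let Assumption~\ref{ass} hold with $\phi>1/6$. Then
\begin{align*}
\lim_{N\to\infty}\P\big(N^{2/3}(\lambda_1^H-L)\le s\big)=F_1(s)\qquad(s\in\R)\,.
\end{align*}
\end{theorem}

The exponent $1/6$ cannot be lowered~\cite{HLY}. The estimate $|\|H\|-L|\prec q^{-4}+N^{-2/3}$, which is a step towards Theorem~\ref{thm:tw} in~\cite{LS}, is neither needed nor reproved here. We also do not revisit the corollaries of~\cite{LS} on the non-centered adjacency matrix.

\section{Strategy and outline of proofs}\label{sec:outline}

\subsection{One row}
Remove row and column $i$ from the matrix. Let $h$ be the off-diagonal part of this column, $R$ the Green function of the minor and $m_0=N^{-1}\Tr R$. If the diagonal entry is zero, Schur's formula reads
\begin{align*}
m-m_0=-\psi\,\frac{Y}{z+m_0+Z}\,,\qquad Z=h^\T Rh-m_0\,,\qquad Y=\eta+\eta\,h^\T R^2h\,.
\end{align*}
Both proofs consist in expanding in the small quantity $Z$ and integrating over $h$.

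\subsection{Local law}
By exchangeability, one factor $P(m)$ in $\E|P(m)|^{2D}$ may be replaced by the contribution of a single row. The coefficient $\gamma$ in $P$ makes this contribution almost centered, and the other $2D-1$ factors depend only weakly on the row. A first-order Taylor expansion of those factors is enough, whatever the value of $D$.

\subsection{Tracy--Widom limit}
Take $E$ near $2$ and $\eta$ slightly below $N^{-2/3}$. Let $\nu$ count the eigenvalues above $E$, let $\chi$ be a bump function at the origin, and consider
\begin{align*}
\Phi=f(\nu)\,\chi\big(N\eta\,(m(z)+1)\big)\,.
\end{align*}
Where $\Phi\neq0$ we have $m=-1+O(\psi)$, and no eigenvalue is within $\eta$ of $E$, so that $\nu$ does not react to the exchange of one row. We pass from $W$ to $H$ in $N$ such exchanges. The effect of the $k$-th is cancelled by increasing $E$ by $2\gamma(k-1)/N^2$, up to an error $\psi^2q^{-2}$. The increments add up to the shift $\gamma$ of the edge. The errors add up to roughly $N^{1/3}q^{-2}$, which explains the condition $\phi>1/6$. The choice $f=1$ then shows that the cutoff is harmless, and $f=\mathbf 1_{\{0\}}$ gives the theorem. The estimate~\eqref{locallaw} is used only for the GOE.

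\section{The measure $\wt\rho$ and its Stieltjes transform}\label{sec:rho}

The next lemma contains parts (1) and (2) of Theorem~\ref{thm:local}. As in~\cite{LS}, the tool is Rouch\'e's theorem.

\begin{lemma}\label{lem:rho}
Let $\gamma\in\R$ be sufficiently small. For $z\in\C^+$, the polynomial $P_z$ has exactly one zero $\wt m(z)$ in the half disk $\{w\in\C^+:|w|<8\}$, and $|\wt m|<2$. The function $\wt m$ is the Stieltjes transform of a symmetric probability measure as in Theorem~\ref{thm:local}\,(1).

If moreover $|z|\le6$, then $P_z$ has exactly one further zero $\wh m(z)$ with $|\wh m|<8$. It satisfies $\im\wh m<0$ and $\wt m+\wh m=-z+O(\gamma)$. For $|w|\le7$,
\begin{gather}
\alpha:=|\wt m-\wh m|\sim|z^2-L^2|^{1/2}\,,\qquad|P(w)|\sim|w-\wt m|\,|w-\wh m|\,,\label{factor}\\
\im w+|P'(w)|\le C\big(\alpha+|P(w)|^{1/2}\big)\,.\label{Pprime}
\end{gather}
\end{lemma}

\begin{proof}
A zero $w$ of $P_z$ with $|w|\le8$ satisfies
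\begin{align}\label{inverse}
z=-w^{-1}-w-\gamma w^3\,,\qquad\eta=\big(|w|^{-2}-1+O(\gamma)\big)\im w\,.
\end{align}
So $w$ is not real, and $|w|<2$ if $w\in\C^+$. Thus no zero meets the boundary of the half disk, and the number of zeros inside is the same as for $\gamma=0$, namely one. This simple zero $\wt m$ is analytic in $z$. For $|z|\ge6$ the equation gives $|z\wt m|\le1+3|\wt m|$. Hence $|\wt m|\le1/3$ there, and $z\wt m\to-1$ as $z\to\infty$. Therefore $\wt m$ is the Stieltjes transform of a probability measure $\wt\rho$. It has a density because $\wt m$ is bounded, and it is symmetric because $\wt m(-\bar z)=-\ol{\wt m(z)}$ by uniqueness. The density vanishes outside $[-6,6]$, where $\im\wt m\le\eta$ by~\eqref{inverse}.

Now let $z\in\C$ with $|z|\le6$. On $|w|=8$ we have $|1+zw+w^2|\ge15$, so $P_z$ has two zeros $w_1,w_2$ in $|w|<8$. The power sums $w_1^j+w_2^j=\frac1{2\pi\ii}\oint_{|w|=8}w^jP'(w)P(w)^{-1}\dd w$, $j=1,2$, are analytic in $z$ and within $O(\gamma)$ of their values for $\gamma=0$. Thus
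\begin{align*}
w_1+w_2=-z+O(\gamma)\,,\qquad w_1w_2=1+O(\gamma)\,,\qquad\Delta(z):=(w_1-w_2)^2=z^2-4+O(\gamma)\,.
\end{align*}
The function $\Delta$ is analytic, even, and real on $\R$. It therefore has exactly two zeros $\pm L$, with $L=2+O(\gamma)$ real. By the maximum principle on $|z|\le6$ and on $|w|\le8$, respectively,
\begin{align*}
\frac{\Delta(z)}{z^2-L^2}=1+O(\gamma)\,,\qquad\frac{P_z(w)}{(w-w_1)(w-w_2)}=1+O(\gamma)\,.
\end{align*}
This gives~\eqref{factor}. By Cauchy's estimate it also gives $|P'(w)|\le C(|w-\wt m|+|w-\wh m|)$ for $|w|\le7$. The smaller of these two distances is at most $C|P(w)|^{1/2}$, the larger exceeds it by at most $\alpha$, and $\im w\le|w-\wh m|$. This proves~\eqref{Pprime}.

For $x\in[-6,6]$ the two zeros of $P_x$ are real or conjugate to each other. So the density of $\wt\rho$ at $x$ is $\frac1{2\pi}\max(-\Delta(x),0)^{1/2}$, which is positive exactly for $|x|<L$. Finally, the double zero at $z=L$ is $w=-1+O(\gamma)$, and~\eqref{inverse} gives $L=2-(1+w)^2/w-\gamma w^3=2+\gamma+O(\gamma^2)$.
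\end{proof}

\section{Removing one row}\label{sec:row}

Call a real symmetric matrix $A$ of size $N$, $N-1$ or $N-2$ {\it admissible} if its entries are independent up to symmetry, those off the diagonal satisfy~\eqref{moments}, and each diagonal entry is either zero or centered Gaussian of variance $2/N$. Both $H$ and $W$ are admissible. The estimates in this section are uniform over admissible matrices.

\subsection{Schur's formula}
Let $G=(A-z)^{-1}$ and $m=N^{-1}\Tr G$. Given an index $i$, let $M$ be the minor of $A$ without row and column $i$, let $h=(A_{ai})_{a\ne i}$ and $d=A_{ii}$, and let $\E_i$ be the expectation over $h$ and $d$. Set
\begin{gather*}
R:=(M-z)^{-1}\,,\qquad B:=\eta R^2\,,\qquad m_0:=\frac1N\Tr R\,,\qquad g:=-\frac1{z+m_0}\,,\\
Z:=h^\T Rh-m_0-d\,,\qquad Y:=\eta+h^\T Bh\,,\qquad y:=\eta+\eta\|Rh\|^2\,.
\end{gather*}
The quantities in the first line depend only on $M$, and $\E_iZ=0$. Block inversion gives, for $a,b\neq i$,
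\begin{align}\label{schur}
G_{ii}=-\frac1{z+m_0+Z}=\frac g{1-gZ}\,,\qquad G_{ai}=-G_{ii}(Rh)_a\,,\qquad G_{ab}=R_{ab}-G_{ai}(Rh)_b\,.
\end{align}
Consequently
\begin{align}\label{trace}
m-m_0=\psi G_{ii}Y\,,\qquad\eta(G^2)_{ii}=G_{ii}^2Y\,,\qquad 1+(z+m)G_{ii}=(m-m_0-Z)G_{ii}\,.
\end{align}
From the Ward identity $\eta R^*R=\im R$ and $\|\eta R\|\le1$ we obtain
\begin{align}\label{ward}
|Y|\le y=\frac{\im G_{ii}}{|G_{ii}|^2}\,,\qquad|m-m_0|\le\psi\,,\qquad\|B\|_{\HS}^2\le\|R\|_{\HS}^2=N^2\psi\im m_0\,.
\end{align}

\subsection{Quadratic forms}
The first lemma is a version of~\cite[Lemma~3.8]{EKYY1}.

\begin{lemma}\label{lem:lde}
If the vector $v$ and the matrix $K$ are independent of $h$, then
\begin{align*}
v^\T h\prec\frac{\max_a|v_a|}q+\frac{\|v\|}{\sqrt N}\,,\qquad h^\T Kh-\frac1N\Tr K\prec\frac{\|K\|_{\max}}q+\frac{\|K\|_{\HS}}N\,.
\end{align*}
\end{lemma}

\begin{proof}
By conditioning and Markov's inequality, it suffices to bound the $L^p$ norms $\|\cdot\|_p$ for deterministic $v$, $K$ and each integer $p\ge2$. Rosenthal's inequality~\cite{Ro} states that independent centered variables satisfy $\E|\sum\xi_a|^p\le C_p\big((\sum\E|\xi_a|^2)^{p/2}+\sum\E|\xi_a|^p\big)$. With Minkowski's inequality it shows that, for coefficients $(c_a)_{a\in I}$ independent of $(h_a)_{a\in I}$,
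\begin{align}\label{rosenthal}
\Big\|\sum_{a\in I}c_ah_a\Big\|_p\le C_p\bigg(\frac{\max_a\|c_a\|_p}q+\Big(\frac1N\sum_a\|c_a\|_p^2\Big)^{1/2}\bigg)\,.
\end{align}
This proves the first bound. The centered variables $q(h_a^2-1/N)$ obey the same upper bounds on moments as the $h_a$, up to constants, so $\|\sum_aK_{aa}(h_a^2-1/N)\|_p\le C_p\|K\|_{\max}/q$. The sum $\sum_{a\ne b}K_{ab}h_ah_b$ is four times the average, over all index sets $I$, of $\sum_{a\in I}c_ah_a$ with $c_a=\sum_{b\notin I}K_{ab}h_b$. By~\eqref{rosenthal}, $\|c_a\|_p\le C_p\|K\|_{\max}$ and $(N^{-1}\sum_a\|c_a\|_p^2)^{1/2}\le C_p(\|K\|_{\max}/q+\|K\|_{\HS}/N)$. A second use of~\eqref{rosenthal} finishes the proof.
\end{proof}

To compute moments, let $K_1,\dots,K_r$ be complex symmetric matrices depending only on $M$, and view each as an edge with two ends. A {\it graph} is a partition of the $2r$ ends into blocks of size at least two. The blocks are its {\it vertices}, and their sizes are the {\it degrees}. The {\it value} of a graph is
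\begin{align*}
\sum_{(a_x)}\ \prod_{\text{vertices }x}\kappa^{(\deg x)}(h_{a_x})\ \prod_{l=1}^r(K_l)_{a_{x_l}a_{x_l'}}\,,
\end{align*}
where $x_l,x_l'$ are the vertices at the ends of $K_l$ and the indices $a_x\neq i$ are summed freely. An edge whose two ends form a vertex of degree two is an {\it isolated loop}.

\begin{lemma}\label{lem:graph}
The moment $\E_i\prod_lh^\T K_lh$ is the sum of the values of all graphs. Centering the $l$-th factor removes the graphs in which $K_l$ is an isolated loop. The value of a graph with $n$ vertices is bounded by
\begin{align}\label{count}
C_r\,q^{-2(r-n)}\prod_{l=1}^r\|K_l\|_{\max}\,,
\end{align}
and for any one edge that is not a loop we may replace $\|K_l\|_{\max}$ by $\|K_l\|_{\HS}/N$.
\end{lemma}

\begin{proof}
The first claim is the formula for moments in terms of cumulants, as the $h_a$ are independent and centered. The second holds because an isolated loop contributes the factor $N^{-1}\Tr K_l=\E_ih^\T K_lh$. The degrees add up to $2r$, so the product of the cumulants is $O(N^{-n}q^{-2(r-n)})$. This gives~\eqref{count}, and the last claim follows from $N^{-2}\sum_{a,b}|K_{ab}|\le\|K\|_{\HS}/N$.
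\end{proof}

The case $r=2$ gives the familiar formula
\begin{align}\label{cov}
\E_i\big[Z\,h^\T Kh\big]=\frac2{N^2}\Tr RK+\sum_a\kappa^{(4)}(h_a)R_{aa}K_{aa}\,.
\end{align}

\subsection{A priori bounds}
For fixed $\tau>0$ let $\caD_\tau:=\{z:|E|\le4,\ N^{-1+\tau}\le\eta\le3\}$. We show that $G$ has bounded entries by repeatedly halving $\eta$, a device from~\cite{CMS,BKY}. No stability analysis is needed for this, since both roots of $1+zw+w^2$ are bounded.

\begin{lemma}\label{lem:apriori}
Let $A$ be admissible and $z\in\caD_\tau$. With high probability, $\|G\|_{\max}\le7$, $|m|\le6$, $|G_{ii}|\ge1/12$ and $|g|\le8$. Moreover,
\begin{align}
|Z|+|G_{ii}-m|&\prec\sqrt\beta\,,\label{diag}\\
y+\|\eta G^2\|_{\max}&\prec\im m+\eta\qquad\text{if }|E|\le3\,.\label{deloc}
\end{align}
\end{lemma}

\begin{proof}
Let $\Gamma=\max(1,\|G\|_{\max})$ and $\Gamma_0=\max(1,\|R\|_{\max})$. By the Ward identity,
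\begin{align}\label{G2}
\eta|\partial_\eta G_{ab}|=\eta|(G^2)_{ab}|\le\max_c\im G_{cc}\le\Gamma\,,
\end{align}
so $\eta\,\Gamma(E+\ii\eta)$ is nondecreasing in $\eta$. Let $z_l=E+\ii2^l\eta$ for $0\le l\le l_0$, where $l_0$ is minimal with $2^{l_0}\eta\ge1$. Let $\delta=N^\epsilon\sqrt{\beta(z)}$, with $\epsilon>0$ so small that $\delta\to0$. By Lemma~\ref{lem:lde}, the Ward identity and $d\prec N^{-1/2}$, with high probability
\begin{align*}
|Z|+\max_b|(Rh)_b|\le\delta\,\Gamma_0\qquad\text{for every $i$ and at every $z_l$}\,.
\end{align*}
We work on this event.

Suppose that $\Gamma\le14$ at $z_l$. The last identity in~\eqref{schur} gives $\Gamma_0\le14+14\delta\Gamma_0$, so $\Gamma_0\le15$. Thus $Z$ and the off-diagonal entries of $G$ are $O(\delta)$, and $1+(z_l+m)G_{ii}=O(\delta)$ by~\eqref{trace} and~\eqref{ward}. Averaging over $i$ yields $1+(z_l+m)m=O(\delta)$. As $|z_l|\le5$, this forces $|m|\le6$. Hence
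\begin{align*}
m-G_{ii}=m\big(1+(z_l+m)G_{ii}\big)-G_{ii}\big(1+(z_l+m)m\big)=O(\delta)\,.
\end{align*}
It follows that $\Gamma\le7$ at $z_l$, and so $\Gamma\le14$ at $z_{l-1}$. Since $\Gamma=1$ at $z_{l_0}$, all these bounds hold at $z_0=z$ by induction. The bounds on $1/G_{ii}$ and $g$ follow from the first identity in~\eqref{schur}.

For~\eqref{deloc}, apply $\|G\|_{\max}\le7$ at height $\eta'=N^{-1+\epsilon}$ on a grid of mesh $1/N$ in $[-4,4]$. A unit eigenvector $u$ whose eigenvalue is within $\eta'$ of $x$ satisfies $u_a^2\le2\eta'\im G_{aa}(x+\ii\eta')$. Thus $u_a^2\prec1/N$ for all eigenvalues in $[-4,4]$. If $|E|\le3$, the other eigenvalues contribute at most $\eta$ to $\im G_{aa}(z)$. Hence $\im G_{aa}\prec\im m+\eta$, and we conclude by~\eqref{ward} and~\eqref{G2}.
\end{proof}

One term in Section~\ref{sec:tw} requires a slight improvement of the trivial bound $\|Gv\|\le1/\eta$. Far stronger isotropic estimates are known~\cite{HHW}, but the following is enough.

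\begin{lemma}\label{lem:iso}
Let $A$ be admissible, $z\in\caD_\tau$, and $v$ a deterministic real unit vector. Then $\eta\,\E\|Gv\|^2\prec1+\beta/\eta$.
\end{lemma}

\begin{proof}
By~\eqref{schur}, $(Gv)_i/G_{ii}=v_i-\sum_{a\ne i}(Rh)_av_a$, and so $\E_i[(Gv)_i/G_{ii}]=v_i$. Therefore
\begin{align*}
\E(Gv)_i=v_i\,\E m_0+\E\big[(1-m_0/G_{ii})(Gv)_i\big]\,.
\end{align*}
Here $m_0\prec1$ and $1-m_0/G_{ii}\prec\sqrt\beta$ by Lemma~\ref{lem:apriori}. Multiplying by $v_i$ and summing, we get
\begin{align*}
\eta\,\E\|Gv\|^2=\im\E\,v^\T Gv\prec1+\big(\beta\,\E\|Gv\|^2\big)^{1/2}\,,
\end{align*}
which implies the claim.
\end{proof}

\section{Recursive moment estimate: Proof of Theorem~\ref{thm:local}}\label{sec:local}

In this section $A=H$, or else $A=W$ with $\gamma=0$ and $q=N^{1/2}$. We take $z\in\caD_\tau$ with $|E|\le3$. Recall $\alpha$ from~\eqref{factor}, and note that $\eta\le C\alpha$.

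\begin{lemma}[Recursive moment estimate]\label{lem:rec}
Let $\theta$ be deterministic with $\alpha+\beta\le\theta\le C$. If $P(m)\prec\theta^2$, then $P(m)\prec\theta\beta$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Only~\eqref{locallaw} remains to be shown. Let $\theta_k=\alpha+\beta^{1-2^{-k}}$. We have $P(m)\prec1\le\theta_0^2$ and $\theta_k\beta\le\theta_{k+1}^2$. So Lemma~\ref{lem:rec} gives $P(m)\prec\theta_k\beta$ for each fixed $k$. Since $\beta\ge1/N$, this means $P(m)\prec(\alpha+\beta)\beta$. By a union bound over a fine grid, the bound holds at all the $z$ under consideration simultaneously. One of $|m-\wt m|$, $|m-\wh m|$ is at least $\alpha/2$. Hence~\eqref{factor} shows that for small $\epsilon>0$, with high probability, at all these $z$,
\begin{align}\label{dichotomy}
\min\big(|m-\wt m|,|m-\wh m|\big)\le N^\epsilon\beta\,.
\end{align}

If $\alpha\le N^{2\epsilon}\beta$ at $z$, then $|m-\wt m|\le2N^{2\epsilon}\beta$. Otherwise $\alpha>2N^\epsilon\beta$ on the whole segment from $z$ to $E+3\ii$, because $|z^2-L^2|$ increases with $\eta$ while $\beta$ decreases. The two alternatives in~\eqref{dichotomy} then exclude each other on the segment, and by continuity the same one holds throughout. At $E+3\ii$ we have $|m|,|\wt m|\le1/3$ and $|\wh m|\ge2$, so it is the first.

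Finally, let $\eta<N^{-1+\tau}$. The monotonicity of $\eta\Gamma$ gives $|m|\le7N^\tau\psi$ with high probability, and $|\wt m|\le2\le2N^\tau\psi$. As $\epsilon$ and $\tau$ are arbitrary, \eqref{locallaw} follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:rec}]
Fix $i$. By~\eqref{Pprime} we have $\im m+|P'(m)|\prec\theta$. Since $|m-m_0|\le\psi\le\theta$, also $\im m_0+|P(m_0)|\prec\theta$. Let $Y^\circ=Y-\E_iY$. Lemma~\ref{lem:apriori}, applied to $A$ and to $M$, together with~\eqref{ward} and Lemma~\ref{lem:lde}, gives
\begin{align}\label{sizes}
Z\prec\sqrt\beta\,,\qquad|Y|+\|B\|_{\max}\prec\theta\,,\qquad\frac{\|R\|_{\HS}}N\prec\sqrt{\theta\beta}\,,\qquad Y^\circ\prec\sqrt{\theta\beta}\,.
\end{align}
The average over $i$ of $T:=1+(z+m)G_{ii}+\gamma m^4$ is $P(m)$. By~\eqref{trace}, $m-m_0\prec\theta\beta$. Since $Z^4\prec\beta^2\le\theta\beta$, the identities~\eqref{schur} and~\eqref{trace} yield
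\begin{align}\label{Texp}
T=\gamma m_0^4-gZ-g^2Z^2-g^3Z^3+O_\prec(\theta\beta)\,.
\end{align}

{\it Step 1: $T$ is almost centered.} By~\eqref{diag} for $M$,
\begin{align*}
\frac1N\sum_aR_{aa}^2=m_0^2+\frac1N\sum_a(R_{aa}-m_0)^2+O_\prec(N^{-1})=m_0^2+O_\prec(\beta)\,.
\end{align*}
Also $\E d^2\le2\eta\psi\le C\theta\beta$. So~\eqref{cov} gives $\E_iZ^2=\gamma m_0^2+O_\prec(\theta\beta)$.

The entry $d$ does not contribute to $\E_iZ^3$, which we estimate by Lemma~\ref{lem:graph}. The graph with one vertex is $O_\prec(q^{-4})$. A graph with two vertices and no isolated loop has an edge joining them, so it is $O_\prec(q^{-2}\sqrt{\theta\beta})$. A graph with three vertices and no isolated loop is a triangle, whose value $N^{-3}\Tr R^3$ is bounded by $\psi N^{-2}\|R\|_{\HS}^2$. Altogether $\E_iZ^3\prec\theta\beta$. Finally $m_0-g=-g(P(m_0)-\gamma m_0^4)\prec\theta$. Hence
\begin{align}\label{step1}
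\E_iT=\gamma m_0^2(m_0^2-g^2)+O_\prec(\theta\beta)\prec\theta\beta\,.
\end{align}

{\it Step 2: $P(m)$ depends weakly on the row.} The quantity $m_1:=m_0+\psi g\,\E_iY$ depends only on $M$. By~\eqref{trace}, \eqref{sizes} and $G_{ii}-g\prec\sqrt\beta$,
\begin{align*}
\zeta:=m-m_1=\psi gY^\circ+O_\prec(\theta\beta^{3/2})\,,\qquad\zeta\prec\theta^{1/2}\beta^{3/2}\le\theta\beta\,.
\end{align*}
Since $T=-gZ+O_\prec(\beta)$, we get
\begin{align*}
\E_i[T\zeta]=-\psi g^2\,\E_i[ZY^\circ]+O_\prec(\theta\beta^2)\prec\theta\beta^2\,,
\end{align*}
where $\E_i[ZY^\circ]\prec\theta\beta$ by~\eqref{cov} with $K=B$. Taking $K=\ol B$ gives the same bound on $\E_i[T\bar\zeta]$. Write $P=P(m)$ and $P_1=P(m_1)$. Then $P-P_1=P'(m_1)\zeta+O_\prec((\theta\beta)^2)$ with $P'(m_1)\prec\theta$, and therefore
\begin{align}\label{step2}
P-P_1\prec(\theta\beta)^{3/2}\,,\qquad\big|\E_i[T(P-P_1)]\big|+\big|\E_i[T(\ol{P-P_1})]\big|\prec(\theta\beta)^2\,.
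\end{align}

{\it Step 3: Moments.} Fix an integer $D\ge2$ and let $Q(w)=w^{D-1}\bar w^D$. The law of $A$ is invariant under permutations of the indices, so $\E|P|^{2D}=\E[TQ(P)]$. We expand $Q(P)$ to first order around $P_1$, with remainder $O(|P-P_1|^2(|P|+|P_1|)^{2D-3})$. Since $P_1$ depends only on $M$, the constant and linear terms are controlled by~\eqref{step1} and~\eqref{step2}. For the remainder we use $T\prec1$ and~\eqref{step2}. This gives
\begin{align*}
\E|P|^{2D}\prec\sum_{j=1}^3(\theta\beta)^j\,\E(|P|+\theta\beta)^{2D-j}\le3\theta\beta\,\big(\|P\|_{2D}+\theta\beta\big)^{2D-1}\,.
\end{align*}
Hence $\|P\|_{2D}\prec\theta\beta$ for every $D$, and Markov's inequality completes the proof.
\end{proof}

\section{Tracy--Widom limit: Proof of Theorem~\ref{thm:tw}}\label{sec:tw}

Decreasing $q$ preserves~\eqref{moments} and does not change $\gamma$ or $L$. We may thus assume that $q=N^{1/6+2\omega}$ with a fixed $0<\omega\le1/24$. Throughout this section $\eta:=N^{-2/3-\omega}$, so that $\psi=N^{-1/3+\omega}$ and
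\begin{align}\label{scales}
q^{-2}\ll\psi\le q^{-1}\,,\qquad\eta\le\psi^2\,,\qquad\psi^2q^{-2}=N^{-1-2\omega}\,.
\end{align}
All energies satisfy $|E-2|\le\psi$.

Fix a smooth $\chi:\C\to[0,1]$ with $\chi(0)=1$ and support in $\{|w|<1/4\}$, and a function $f:\mathbb Z\to[0,1]$. For an admissible $A$, let $\nu$ be the number of its eigenvalues in $(E,\infty)$, and define
\begin{align*}
X\equiv X(A,E):=N\eta\,\big(m(E+\ii\eta)+1\big)\,,\qquad\Phi\equiv\Phi(A,E):=f(\nu)\chi(X)\,.
\end{align*}

\begin{proposition}[Comparison]\label{prop:comp}
Uniformly in $|x-2|\le\psi/2$,
\begin{align*}
\E\,\Phi\big(H,x+\gamma(1-1/N)\big)-\E\,\Phi(W,x)\prec N^{-2\omega}\,.
\end{align*}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:tw}]
Let $x_*=L+sN^{-2/3}-\gamma(1-1/N)$. Since $L=2+\gamma+O(q^{-4})$, we have $x_*=2+(s+o(1))N^{-2/3}$.

We first find energies on both sides of $x_*$ at which $X$ is small for the GOE. Let $A=W$, $\ell=N^{-2/3-\omega/2}$ and $z_*=x_*+\ii\ell$. By~\eqref{locallaw} for $W$ and $|\msc(z_*)+1|\le C|z_*-2|^{1/2}$, we have $m(z_*)+1\prec(N\ell)^{-1}$. For every real $\lambda$,
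\begin{align*}
\frac1\ell\int_{x_*-\ell}^{x_*+\ell}\Big|\frac1{\lambda-x-\ii\eta}-\frac1{\lambda-z_*}\Big|\,\dd x\le\frac2{|\lambda-z_*|}\int_{x_*-\ell}^{x_*+\ell}\frac{\dd x}{|\lambda-x-\ii\eta|}\le\frac{C\ell\log N}{|\lambda-z_*|^2}\,.
\end{align*}
The average of the right side over the eigenvalues is $C(\log N)\im m(z_*)\prec(N\ell)^{-1}$. It follows that
\begin{align*}
\frac1\ell\int_{x_*-\ell}^{x_*+\ell}\E|X(W,x)|\,\dd x\prec\frac\eta\ell=N^{-\omega/2}\,.
\end{align*}
So there are deterministic $x_-\in[x_*-\ell,x_*]$ and $x_+\in[x_*,x_*+\ell]$ with $\E\chi(X(W,x_\pm))\to1$.

Let $x_\pm'=x_\pm+\gamma(1-1/N)$. Proposition~\ref{prop:comp} with $f=1$ gives $\E\chi(X(H,x_\pm'))\to1$. As $0\le\chi\le1$, the cutoffs for both matrices tend to one in $L^1$. Proposition~\ref{prop:comp} with $f=\mathbf 1_{\{0\}}$ now gives
\begin{align*}
\P(\lambda_1^H\le x_\pm')=\P(\lambda_1^W\le x_\pm)+o(1)=F_1(s)+o(1)\,,
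\end{align*}
by~\eqref{TWGOE} and the continuity of $F_1$. Since $x_-'\le L+sN^{-2/3}\le x_+'$, the theorem follows.
\end{proof}

\subsection{The observable}
Identify $\C$ with $\R^2$, and define a number $S$ and a real-linear map $\Phi'$ by
\begin{align*}
S:=\frac\eta N\Tr G^2\,,\qquad\Phi'[w]:=f(\nu)\,\nabla\chi(X)\cdot w\qquad(w\in\C)\,.
\end{align*}
In terms of the eigenvalues of $A$ we have $\im X=\sum_j\eta^2/|\lambda_j-z|^2$. Therefore
\begin{align}\label{gap}
|X|\le1/2\quad\Longrightarrow\quad\min_j|\lambda_j-E|\ge\eta\,.
\end{align}
So $\nu$ is locally constant near the support of $\chi(X)$, and $\Phi$ is smooth in $E$. Moreover $\partial_EX=NS$, $|\partial_EX|\le\eta^{-1}\im X$ and $|\partial_E^2X|\le2\eta^{-2}\im X$. Hence, deterministically,
\begin{align}\label{Eder}
\partial_E\Phi=N\Phi'[S]\,,\qquad|\partial_E^2\Phi|\le C\eta^{-2}\,.
\end{align}

Next we remove row $i$, in the notation of Section~\ref{sec:row}. Let $X_0,\nu_0,S_0,\Phi_0'$ be the quantities above for the minor $M$, and let $\Omega:=\{|X_0|\le2\}$. This event depends only on $M$. By~\eqref{trace} and~\eqref{ward},
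\begin{align*}
X=X_0+G_{ii}Y\,,\qquad|X-X_0|\le1\,.
\end{align*}
Thus $\Phi$, $\Phi'$ and $\Phi_0'$ all vanish outside $\Omega$.

\begin{lemma}\label{lem:edge}
Let $A$ be admissible of size $N$ or $N-1$. On $\Omega$,
\begin{gather}
|g+1|+|Y|+\|B\|_{\max}+\frac{\|R\|_{\HS}}N\prec\psi\,,\qquad Z\prec\frac1q\,,\label{edge1}\\
G_{ii}=-1+Z+O_\prec(\psi)\,,\qquad S_0\prec\psi\,,\qquad S-S_0\prec\psi^2\,.\label{edge2}
\end{gather}
With high probability $\Phi=f(\nu_0)\chi(X)$. Moreover, $\|\Phi'-\Phi_0'\|\prec\psi$ and
\begin{align}\label{edge3}
\Phi'[S]=\Phi_0'[S_0]+O_\prec(\psi^2)\,.
\end{align}
\end{lemma}

\begin{proof}
On $\Omega$, both $m_0$ and $m$ equal $-1+O(\psi)$, and so does $g$. By~\eqref{deloc} for $A$ and $M$ we have $y+\|B\|_{\max}\prec\psi$. The rest of~\eqref{edge1} follows from~\eqref{ward} and Lemma~\ref{lem:lde}. The expansion of $G_{ii}$ follows from~\eqref{schur} and $Z^2\prec\psi$, and $|S_0|\le\|B\|_{\max}$. Differentiating $\Tr G-\Tr R=G_{ii}(1+h^\T R^2h)$ in $z$, we find
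\begin{align*}
S-S_0=\psi\big(G_{ii}^2Y^2+2G_{ii}\,\eta^2h^\T R^3h\big)\prec\psi^2\,,
\end{align*}
because $\eta^2|h^\T R^3h|\le y$.

Since $X-X_0\prec\psi$ on $\Omega$, the remaining claims follow if we show that $\nu=\nu_0$ with high probability on $\{|X_0|\le1/2\}$. There, by~\eqref{gap}, each eigenvalue $\mu$ of $M$ satisfies $|\mu-E|\ge\eta$, and so $|(\mu-E)^{-1}-(\mu-z)^{-1}|\le\sqrt2\,\eta|\mu-z|^{-2}$. The matrix $A-E$ is congruent to the direct sum of $M-E$ and the real number
\begin{align*}
d-E-h^\T(M-E)^{-1}h=\frac1{G_{ii}}+O(y)=-1+O_\prec(q^{-1})\,.
\end{align*}
This number is negative with high probability, and then $\nu=\nu_0$ by Sylvester's law of inertia.
\end{proof}

The next lemma relates the term produced by the fourth cumulant to $\partial_E\Phi$.

\begin{lemma}\label{lem:shift}
Let $A$ be admissible of size $N-1$ and let $U_i:=\eta(G^2)_{ii}G_{ii}-SG_{ii}^2$. Then
\begin{align*}
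\E\,\Phi'[U_i]=-2\,\E\,\Phi'[S]+O_\prec(\psi^2)\,.
\end{align*}
\end{lemma}

\begin{proof}
By~\eqref{trace} and Lemma~\ref{lem:edge}, on $\Omega$ we have
\begin{align*}
U_i=G_{ii}^3Y-SG_{ii}^2=(-1+3Z)Y-(1-2Z)S_0+O_\prec(\psi^2)\,.
\end{align*}
Here $\E_iZ=0$ and $\E_iY=S_0+\eta$, while $\E_i[ZY]\prec\psi^2+q^{-2}\psi$ by~\eqref{cov}. In view of~\eqref{scales}, $\E_iU_i=-2S_0+O_\prec(\psi^2)$ on $\Omega$. Since $U_i\prec\psi$ on $\Omega$, replacing $\Phi'[U_i]$ by $\Phi_0'[U_i]$ costs $O_\prec(\psi^2)$. Now apply $\E_i$, which commutes with $\Phi_0'$, and use~\eqref{edge3}.
\end{proof}

\subsection{Exchange of one row: Proof of Proposition~\ref{prop:comp}}
For $0\le k\le N$, let $H^{(k)}$ agree with $H$ in the upper left $k\times k$ block and with $W$ elsewhere, and let $x_k=x+\gamma k(k-1)/N^2$. These matrices are admissible, $H^{(0)}=W$ and $H^{(N)}=H$. Call a term {\it negligible} if it is $O_\prec(\psi^2q^{-2})$. By~\eqref{scales} it suffices to show, uniformly in $1\le k\le N$, that
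\begin{align}\label{goal}
\E\,\Phi(H^{(k)},x_k)-\E\,\Phi(H^{(k-1)},x_{k-1})\quad\text{is negligible.}
\end{align}
Take $i=k$ and $E=x_k$. The matrices $H^{(k)}$ and $H^{(k-1)}$ have the same minor $M$, and so they share $R$, $B$, $g$, $\Omega$ and all quantities with subscript $0$. For $H^{(k-1)}$ the vector $h$ is Gaussian. For $H^{(k)}$ its entries $h_a$ have the law of $H_{12}$ if $a<k$ and are Gaussian if $a>k$.

\medskip
{\it Step 1: Moving the energy.} We have $x_k-x_{k-1}=2\gamma(k-1)/N^2$, so $(x_k-x_{k-1})^2\eta^{-2}\le4\gamma^2\psi^2$ is negligible. By~\eqref{Eder} and~\eqref{edge3},
\begin{align}\label{move}
\E\,\Phi(H^{(k-1)},x_k)-\E\,\Phi(H^{(k-1)},x_{k-1})=\frac{2\gamma(k-1)}N\,\E\,\Phi_0'[S_0]+O_\prec(\psi^2q^{-2})\,.
\end{align}

{\it Step 2: Expansion in the row.} Let $A$ be either of the two matrices, and work on $\Omega$. By Lemma~\ref{lem:edge}, with high probability $\Phi=f(\nu_0)\chi(X_0+G_{kk}Y)$, where
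\begin{align*}
G_{kk}Y=\xi+O_\prec(\psi q^{-4})\,,\qquad\xi:=Y\big(g+g^2Z+g^3Z^2+g^4Z^3\big)\prec\psi\,.
\end{align*}
Both $\psi q^{-4}$ and $\psi^4$ are negligible. Up to a negligible error, $\Phi$ therefore equals
\begin{align}\label{taylor}
f(\nu_0)\chi(X_0)+\Phi_0'[\xi]+f(\nu_0)\Big(\tfrac12\nabla^2\chi(X_0)[\xi,\xi]+\tfrac16\nabla^3\chi(X_0)[\xi,\xi,\xi]\Big)\,.
\end{align}
This is a polynomial in $Y,\ol Y,Z,\ol Z$ with bounded coefficients that depend only on $M$. It is the same polynomial for the two matrices, and each nonconstant monomial contains $Y$ or $\ol Y$.

We apply $\E_k$ to~\eqref{taylor}. Terms linear in the diagonal entry $d$ vanish. Those of higher degree in $d$ are $O_\prec(\psi/N)$, which is negligible. So we may set $d=0$. We substitute $Y=\eta+h^\T Bh$ and expand each monomial into graphs by Lemma~\ref{lem:graph}. Edges carrying $B$ or $\ol B$ are called $B$-edges, and the others $R$-edges. Since $Z$ is centered, no $R$-edge is an isolated loop.

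\medskip
{\it Step 3: Power counting.} A graph with all degrees equal to two involves only variances, and has the same value for both matrices. Any other graph has value zero for $H^{(k-1)}$. Consider such a graph for $H^{(k)}$, with $r$ edges and $n<r$ vertices. By Lemma~\ref{lem:graph} and~\eqref{edge1}, its value is $O_\prec(q^{-2(r-n)})$ times a factor $\psi$ for each $B$-edge, and times one more factor $\psi$ if some $R$-edge is not a loop. If its monomial carries a factor $\eta\le\psi^2$, the contribution is negligible. Otherwise there is at least one $B$-edge. Since $q^{-2}\le\psi$, the graph is then negligible unless
\begin{center}
$n=r-1$,\quad there is exactly one $B$-edge,\quad and all $R$-edges are loops.
\end{center}

The graphs that remain come from the linear term $\Phi_0'[\xi]$, and we can list them. As $n=r-1$, there is one vertex of degree four or there are two of degree three, and all others have degree two. A vertex that does not meet the $B$-edge carries at least two loops. This leaves three shapes:
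\begin{enumerate}
\item one vertex, with a $B$-loop and an $R$-loop;
\item an isolated $B$-loop, and a second vertex with two $R$-loops;
\item two vertices joined by the $B$-edge, each with one $R$-loop.
\end{enumerate}
The first occurs once in $g^2YZ$. The second occurs once and the third twice in $g^3YZ^2$. Replacing $g$ by $-1$ in the first two costs a negligible error. With $u_a:=R_{aa}\mathbf 1_{a<k}$ we arrive at
\begin{align}\label{swap}
\begin{split}
\E\,\Phi(H^{(k)},x_k)-\E\,\Phi(H^{(k-1)},x_k)&=\frac\gamma N\sum_{a<k}\E\,\Phi_0'\big[B_{aa}R_{aa}-S_0R_{aa}^2\big]\\
&\quad+2\kappa^{(3)}(H_{12})^2\,\E\,\Phi_0'\big[g^3u^\T Bu\big]+O_\prec(\psi^2q^{-2})\,.
\end{split}
\end{align}

{\it Step 4: The third cumulant.} Write $u=m_0v+u'$ with $v_a=\mathbf 1_{a<k}$. Then $\|v\|^2\le N$, and $\|u'\|^2\prec N\beta$ by~\eqref{diag} for $M$. We bound $Rv$ by Lemma~\ref{lem:iso} for $M$, and $Ru'$ by $\|R\|\le1/\eta$. As $\beta\le2\psi$, this gives
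\begin{align*}
\E|u^\T Bu|\le\eta\,\E\|Ru\|^2\prec N+\frac{N\beta}\eta\le3N^2\psi^2\,.
\end{align*}
Since $\kappa^{(3)}(H_{12})^2\le CN^{-2}q^{-2}$, the second term on the right side of~\eqref{swap} is negligible.

\medskip
{\it Step 5: The fourth cumulant.} By Lemma~\ref{lem:shift}, applied to the matrix $M$ and each index $a<k$, the first term on the right side of~\eqref{swap} equals
\begin{align*}
-\frac{2\gamma(k-1)}N\,\E\,\Phi_0'[S_0]+O_\prec(\psi^2q^{-2})\,.
\end{align*}
It cancels the main term of~\eqref{move}. Adding~\eqref{move} and~\eqref{swap} yields~\eqref{goal}, and Proposition~\ref{prop:comp} is proved.\qed

\end{document}
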